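\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ED}{\mathrm{EDdegree}}
\newcommand{\aED}{\mathrm{aEDdegree}}

\title{\bf The Euclidean Distance Degree of Osculating\\
Varieties and Higher Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The $k$-th osculating variety of the Veronese variety consists of the forms of
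degree $d$ that are divisible by the $(d-k)$-th power of a linear form. We
determine its Euclidean distance degree for the Bombieri--Weyl product in all
cases that were open, namely for $2\le k\le d-1$ and at least three variables.
The answer is a closed formula, and it does not depend on $k$. The same formula
counts the critical approximations of a hypersurface by one with a point of
multiplicity $k+1$. We also compute the expected number of real critical
points for a Gaussian form.
\end{abstract}

\section{Introduction}

A polynomial that comes from measurements rarely has a repeated factor or a
singular point, even when the exact polynomial behind it does. To recover such
structure one looks for the nearest polynomial that has it. Let $\cH_d$ be the
space of complex forms of degree $d\ge 3$ in $y_1,\ldots,y_n$, with the
{\em Bombieri--Weyl product}
\begin{equation}\label{eq:BW}
\langle F,G\rangle\;=\;\frac{1}{d!}\,F(\partial)\,G .
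\end{equation}
This symmetric bilinear form is the Frobenius product of symmetric tensors. It
is invariant under the orthogonal group and positive definite on real forms.
For $0\le k\le d-1$ we consider two irreducible cones in $\cH_d$:
\begin{align*}
X_k&\;=\;\{\,\ell^{\,d-k}g\;:\;\ell\in\cH_1,\ g\in\cH_k\,\},\\
Y_k&\;=\;\{\,G\;:\;G\text{ has a point of multiplicity at least $k+1$ in }\PP^{n-1}\,\}.
\end{align*}
The first is the {\em $k$-th osculating variety} of the Veronese variety $X_0$.
The second is the {\em $k$-th discriminant}. Thus $X_1$ is the tangential
variety and $Y_1$ is the usual discriminant.

A {\em critical point} of a form $F$ on a variety $X\subset\cH_d$ is a smooth
point $G\in X$ such that $F-G$ is orthogonal to $T_GX$. The number of these
points for general $F$ is the {\em Euclidean distance degree} $\ED(X)$ of
\cite{DHOST}. Our problem is to compute it for $X_k$ and $Y_k$.

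The answer is known for $k\le1$ and for $n=2$. The critical points on $X_0$
correspond to the eigenvectors of $F$, which are counted in \cite{CS,FS}. The
case $k=1$ is the main result of a recent paper of Kozhasov, Mourrain and
Parusi\'nski \cite{KMP}. These two results read
\begin{equation}\label{eq:known}
\ED(X_0)=\frac{(d-1)^n-1}{d-2},\qquad
\ED(X_1)=\frac{d\bigl((2d-3)^n-2(d-1)^n+1\bigr)}{2(d-2)^2}.
\end{equation}
Binary forms were treated by Lee and Sturmfels \cite{LS}, who found the ED
degree $d$. The proof in \cite{KMP} rests on the Euler obstruction formula of
Maxim, Rodriguez and Wang \cite{MRW}, and on the fact that $X_1$ has a Whitney
stratification with only two strata. The same paper begins the study of the
case $k\ge2$. It gives formulas for the distances and describes the dual
varieties, and it leaves the critical points for future work.

We settle the count in all remaining cases. Theorem \ref{thm:main} states that,
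for $n\ge3$ and $2\le k\le d-1$, both $X_k$ and $Y_k$ have ED degree
\begin{equation}\label{eq:E}
E(n,d)\;=\;\frac{d\,(2d-3)^n-4\,(d-1)^n-d+4}{2\,(d-2)^2}.
\end{equation}
So the ED degree is constant along the chain
$X_2\subset X_3\subset\cdots\subset X_{d-1}$, although the dimension grows at
every step. Its value is the sum of the two numbers in \eqref{eq:known}.

\begin{example}\label{ex:plane}
Let $n=3$ and $d=4$. The plane quartics in $X_0,X_1,X_2,X_3$ are, in this
order, a quadruple line, a triple line with a line, a double line with a conic,
and a line with a cubic. These projective varieties have dimensions $2,4,7,11$
and ED degrees $13,36,49,49$. The variety of quartics with a triple point also
has ED degree $49$, as does the variety of four concurrent lines. For plane
curves of any degree, $E(3,d)=(2d-1)^2$.\hfill$\diamondsuit$
\end{example}

Here is the plan. In Section \ref{sec:projection} we project $F$ onto a single
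osculating space. The squared length of the projection is a rational function
$\delta_F$ on $\PP^{n-1}$, and we compute its first two derivatives. In Section
\ref{sec:correspondence} we show that the critical points of $\delta_F$ are in
bijection with the critical points of $F$ on $X_k$, and also with those on
$Y_k$. This is the step that requires $k\ge2$ and $n\ge3$.

Section \ref{sec:chern} contains the count. The critical equations have a locus
of spurious solutions, of codimension two, inside the isotropic quadric. One
blow-up removes it for all $k\ge1$ at once, and what remains is a top Chern
number. This also gives a short new proof of the count of critical points of
$\delta_F$ that \cite{KMP} obtained for $k=1$.

In Section \ref{sec:applications} we apply the result to singular hypersurfaces
and to tensor approximation. Section \ref{sec:average} concerns the expected
number of real critical points.

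\section{Projecting onto an osculating space}\label{sec:projection}

For $x\in\C^n$ we write $q(x)=x\cdot x=x_1^2+\cdots+x_n^2$. The {\em isotropic
quadric} is $Q=V(q)\subset\PP^{n-1}$. Its complement $U$ is an affine variety
that contains $\R\PP^{n-1}$, and $SO(n,\C)$ acts transitively on it. We set
$\ell_x=\sum x_iy_i$ and $D_x=\sum x_i\,\partial/\partial y_i$. Multiplication
by $\ell_x$ is adjoint to $D_x$ for the pairing $F(\partial)G$.

Fix $k$. For $x\ne0$, the {\em osculating space} at $[x]$ is
$W_x=\ell_x^{\,d-k}\cH_k$. We have
\begin{equation}\label{eq:euler}
\partial^\alpha D_x^{\,r}F\;=\;r!\,(\partial^\alpha F)(x)
\qquad\text{whenever }|\alpha|+r=d .
\end{equation}
Hence $W_x^\perp$ consists of the forms whose partial derivatives of order $k$
vanish at $x$. These are the forms of multiplicity at least $k+1$ at $[x]$.
Thus $X_k$ is the union of the spaces $W_x$, and $Y_k$ is the union of the
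spaces $W_x^\perp$.

Given $F\in\cH_d$, we define a form of degree $2(d-i)$ in $x$ by
\[
S_i(x)\;=\;\sum_{j_1,\ldots,j_i=1}^n
\bigl((\partial_{j_1}\cdots\partial_{j_i}F)(x)\bigr)^2 .
\]
In particular, $S_0=F^2$ and $S_1=\nabla F\cdot\nabla F$. The next formula is
due to Raffalli \cite{Raf} for $k=1$, and distance formulas for higher $k$
appear in \cite{KMP}. We include a proof because we need to know the
coefficients.

\begin{lemma}\label{lem:delta}
For $[x]\in U$ we have $\cH_d=W_x\oplus W_x^\perp$. If $\pi_x$ is the
projection onto $W_x$, then the function
$\delta_F(x):=\langle\pi_xF,\pi_xF\rangle$ equals
\begin{equation}\label{eq:delta}
\delta_F\;=\;\sum_{i=0}^k c_i\,\frac{S_i}{q^{\,d-i}},\qquad\text{where}\quad
c_i=(-1)^{k-i}\binom{d-i-1}{k-i}\frac{(d-i)!}{d!\,i!}\;\ne\;0 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $N=\ell_xD_x/q(x)$ is self-adjoint. In orthonormal coordinates in
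which $x$ is a multiple of the last basis vector, it equals
$y_n\,\partial/\partial y_n$. So $N$ is diagonalizable with eigenvalues
$0,\ldots,d$, and $W_x$ is the sum of the eigenspaces with eigenvalue at least
$d-k$. This gives the direct sum. The same coordinates show that
$\binom{N}{r}=\ell_x^{\,r}D_x^{\,r}/(r!\,q(x)^r)$.

By inclusion-exclusion, for integers $j\ge0$ and $a\ge1$, the sum
$\sum_{r\ge a}(-1)^{r-a}\binom{r-1}{a-1}\binom jr$ equals $1$ if $j\ge a$ and
$0$ otherwise. Therefore
\[
\pi_x\;=\;\sum_{r=d-k}^{d}(-1)^{r-d+k}\binom{r-1}{d-k-1}
\frac{\ell_x^{\,r}D_x^{\,r}}{r!\,q(x)^r}.
\]
Put $i=d-r$. By adjointness and \eqref{eq:euler},
\[
d!\,\langle F,\ell_x^{\,r}D_x^{\,r}F\rangle
\;=\;\sum_{|\alpha|=i}\frac{(\partial^\alpha D_x^{\,r}F)^2}{\alpha!}
\;=\;\frac{(r!)^2}{i!}\,S_i(x).
\]
Substituting this into $\delta_F(x)=\langle F,\pi_xF\rangle$ yields
\eqref{eq:delta}.
\end{proof}

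Formula \eqref{eq:delta} shows how $\delta_F$ behaves near $Q$. At a point of
$U$ a second description is more useful. Scale $x$ so that $q(x)=1$. There is a
unique expansion
\begin{equation}\label{eq:taylor}
F\;=\;\sum_{j=0}^d\binom dj^{1/2}\ell_x^{\,d-j}A_j
\qquad\text{with }A_j\in\cH_j\text{ and }D_xA_j=0 .
\end{equation}
We regard $A_j$ as a form of degree $j$ on the $(n-1)$-dimensional space
$x^\perp$, with the product \eqref{eq:BW} in degree $j$. The scaling ensures
that $\langle F,F\rangle=\sum_{j=0}^d\langle A_j,A_j\rangle$ and
$\delta_F(x)=\sum_{j=0}^k\langle A_j,A_j\rangle$. For $v\in x^\perp$, the
adjoint of multiplication by $\ell_v$ is the contraction
$\iota_vA_j=\frac1jD_vA_j$. We abbreviate $\beta_j=\sqrt{(j+1)(d-j)}$, and we
set $A_{-1}=A_{d+1}=0$.

\begin{lemma}\label{lem:derivatives}
Let $v\in x^\perp$ and $\rho_t=\exp\bigl(t(vx^T-xv^T)\bigr)$. The first
derivative of $\delta_F(\rho_tx)$ at $t=0$ is
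$2\beta_k\langle\ell_vA_k,A_{k+1}\rangle$. The second derivative is
$2\beta_kM(v)$, where
\begin{equation}\label{eq:M}
\begin{split}
M(v)\;=\;&\ \beta_k\langle\iota_vA_{k+1},\iota_vA_{k+1}\rangle
-\beta_k\langle\ell_vA_k,\ell_vA_k\rangle\\
&+\beta_{k+1}\langle\ell_v^2A_k,A_{k+2}\rangle
-\beta_{k-1}\langle\ell_v^2A_{k-1},A_{k+1}\rangle .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Orthogonal invariance gives $\delta_F(\rho_tx)=\delta_{F_t}(x)$ for
$F_t=F\circ\rho_t$. This family satisfies
$\dot F_t=(\ell_xD_v-\ell_vD_x)F_t$. In terms of the expansion
\eqref{eq:taylor} of $F_t$, the equation reads
\begin{equation}\label{eq:flow}
\dot A_j\;=\;\beta_j\,\iota_vA_{j+1}-\beta_{j-1}\,\ell_vA_{j-1}.
\end{equation}
The sum $2\sum_{j\le k}\langle A_j,\dot A_j\rangle$ telescopes to
$2\beta_k\langle\ell_vA_k,A_{k+1}\rangle$. This holds for all $t$, and a second
application of \eqref{eq:flow} gives \eqref{eq:M}.
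\end{proof}

\section{The critical correspondence}\label{sec:correspondence}

Throughout this section $n\ge3$ and $2\le k\le d-1$. The space of possible
coefficients $A_k$ in \eqref{eq:taylor} then has dimension
\begin{equation}\label{eq:room}
\binom{n+k-2}{k}\;>\;n-1 .
\end{equation}
By Lemma \ref{lem:derivatives}, the point $[x]\in U$ is critical for $\delta_F$
if and only if
\begin{equation}\label{eq:critical}
\langle\ell_vA_k,A_{k+1}\rangle\;=\;0\qquad\text{for all }v\in x^\perp .
\end{equation}
Let $\cC$ be the scheme defined by these $n-1$ equations in the open subset
$\{A_k\ne0\}$ of $U\times\cH_d$.

\begin{lemma}\label{lem:C}
The scheme $\cC$ is a smooth irreducible variety of the same dimension as
$\cH_d$. For general $F$, every critical point $[x]\in U$ of $\delta_F$ is
nondegenerate and satisfies $([x],F)\in\cC$.
\end{lemma}

\begin{proof}
If $A_k\ne0$ then the map $v\mapsto\ell_vA_k$ is injective, so
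\eqref{eq:critical} consists of $n-1$ independent linear conditions on
$A_{k+1}$. Hence $\cC$ is cut out transversally, and its fiber over $[x]$ is a
vector bundle over the irreducible variety $\{A_k\neq0\}$. The connected group
$SO(n,\C)$ permutes these fibers transitively. This proves the first statement.

The locus $\{A_k=0\}$ in $U\times\cH_d$ has dimension smaller than $\dim\cH_d$
by \eqref{eq:room}, so it has empty fiber over a general $F$. The critical
scheme of $\delta_F$ is then the fiber of $\cC\to\cH_d$ over $F$. By generic
smoothness, this fiber is finite and reduced.
\end{proof}

We need one fact about ED degrees. For an irreducible variety $X\subset\cH_d$,
the pairs $(G,F)$ such that $G$ is a critical point of $F$ on $X$ form an affine
bundle over the smooth locus of $X$, of total dimension $\dim\cH_d$
\cite[Theorem 4.1]{DHOST}. It follows that, given a dense open subset of $X$,
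all critical points of a general $F$ lie in that subset.

\begin{proposition}\label{prop:bijection}
For general $F$, the maps $[x]\mapsto\pi_xF$ and $[x]\mapsto F-\pi_xF$ are
bijections from the set of critical points of $\delta_F$ on $U$ to the sets of
critical points of $F$ on $X_k$ and on $Y_k$, respectively.
\end{proposition}

\begin{proof}
Let $\mathbf W$ and $\mathbf W^\perp$ be the vector bundles on $\PP^{n-1}$ with
fibers $W_x$ and $W_x^\perp$. We claim that the natural maps $\mathbf W\to X_k$
and $\mathbf W^\perp\to Y_k$ are birational. A general $g\in\cH_k$ is
irreducible because $n\ge3$. Since $k\ge2$, the only linear factor of
$\ell_x^{\,d-k}g$ is $\ell_x$. The linear system $W_x^\perp$ contains
$\ell_v^d$ for all $v\in x^\perp$, so its only base point is $[x]$. By Bertini's
Theorem, its general member has no other singular point. Thus both maps are
generically injective, and the claim follows. Choose smooth dense open sets
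$X^\circ\subset X_k$ and $Y^\circ\subset Y_k$ over which these maps are
isomorphisms, and whose preimages lie over $U$.

Next consider the morphisms $\cC\to X_k$ and $\cC\to Y_k$ that send $([x],F)$
to $\pi_xF$ and to $F-\pi_xF$. The first is dominant, since every $F\in W_x$
has $A_{k+1}=0$ and hence satisfies \eqref{eq:critical}. The second is dominant
too. Indeed, for any given $A_{k+1},\ldots,A_d$, the system
\eqref{eq:critical} has a nonzero solution $A_k$ by \eqref{eq:room}. The points
of $\cC$ that map outside $X^\circ$ or outside $Y^\circ$ therefore form a proper
closed subset. By Lemma \ref{lem:C}, this subset has empty fiber over a general
$F$. So we may assume that $\pi_xF\in X^\circ$ and $F-\pi_xF\in Y^\circ$ for
every critical point $[x]$ of $\delta_F$. We may also assume that all critical
points of $F$ on $X_k$ and $Y_k$ lie in $X^\circ$ and $Y^\circ$.

It remains to find the critical points of
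$([x],G)\mapsto\langle F-G,F-G\rangle$ on the two bundles restricted to $U$. On
the fiber $W_x$ this function has the single critical point $\pi_xF$, with
value $\langle F,F\rangle-\delta_F(x)$. On the fiber $W_x^\perp$ it has the
single critical point $F-\pi_xF$, with value $\delta_F(x)$. By the chain rule,
either point is critical on the total space exactly when $[x]$ is critical for
$\delta_F$.
\end{proof}

The resulting bijection $G\mapsto F-G$ reflects the projective duality between
$X_k$ and $Y_k$; compare \cite[Theorem 5.2]{DHOST} and the description of the
dual varieties in \cite{KMP}.

\section{Blowing up and counting}\label{sec:chern}

Friedland and Ottaviani \cite{FO} counted singular vector tuples of a tensor as
the zeros of a section of a vector bundle. We take the same approach, but our
bundle lives on a blow-up of $\PP^{n-1}$ whose center depends on $F$.

Write $H(x)$ for the Hessian matrix of $F$ at $x$. We call $F$
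{\em admissible} if the three vectors
\begin{equation}\label{eq:admissible}
x,\qquad\nabla F(x),\qquad H(x)\nabla F(x)
\end{equation}
are linearly independent for every $x\ne0$ with $q(x)=F(x)=0$. This condition
does not involve $k$.

\begin{lemma}\label{lem:admissible}
For $n\ge3$, a general form $F\in\cH_d$ is admissible.
\end{lemma}

\begin{proof}
Fix $x\ne0$ with $q(x)=0$. Since $\dim Q=n-2$, it suffices to show that the
forms which violate the condition at $x$ have codimension at least $n-1$.

The linear map $F\mapsto H=H(x)$ is surjective onto the symmetric matrices. To
see this, make a linear change of coordinates so that $x=(1,0,\ldots,0)$, and
take $F$ to be $y_1^{d-2}$ times a quadratic form. Euler's relation gives
$Hx=(d-1)\nabla F(x)$ and $x\cdot Hx=d(d-1)F(x)$. So we must bound the set of
symmetric matrices $H$ for which $g=Hx$ is orthogonal to $x$ and the vectors
$x,g,Hg$ are dependent. Note that $H\mapsto g$ is surjective onto $\C^n$.

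The matrices with $g\in\C x$ have codimension $n-1$. Suppose that $g\notin\C x$.
Then $Hg$ lies in the plane $\C x+\C g\subset x^\perp$, and hence
$g\cdot g=x\cdot Hg=0$. Since $n\ge3$, the form $q$ is nonzero on $x^\perp$, so
the conditions $g\cdot x=g\cdot g=0$ have codimension two. Fix such a $g$. As
$H$ runs through the symmetric matrices with $Hx=g$, the vector $Hg$ is
constrained only by $x\cdot Hg=g\cdot g$. It therefore runs through all of
$x^\perp$, which has dimension $n-1$. Requiring $Hg\in\C x+\C g$ imposes $n-3$
further conditions. The total is $n-1$, as needed.
\end{proof}

\begin{theorem}\label{thm:count}
Let $n\ge3$ and $1\le k\le d-1$, and let $F$ be admissible. Then $\delta_F$ has
finitely many critical points on $U$. Counted with multiplicity, their number
is $E(n,d)$.
\end{theorem}

\begin{proof}
Consider the following vector of forms of degree $2d-1$:
\begin{equation}\label{eq:Phi}
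\Phi\;=\;\sum_{i=0}^kc_i\,q^i\,\nabla S_i
\;=\;2c_0\,F\,\nabla F\;+\;2c_1\,q\,H\nabla F\;+\;q^2R .
\end{equation}
Here $R=\sum_{i\ge2}c_iq^{i-2}\nabla S_i$ is a vector of polynomials. Since
$\nabla q=2x$, formula \eqref{eq:delta} shows that $\nabla\delta_F$ and
$q^{-d}\Phi$ differ by a multiple of $x$. Moreover $x\cdot\nabla\delta_F=0$,
because $\delta_F$ is homogeneous of degree zero. On $U$ we have
$\C^n=\C x\oplus x^\perp$, so $\nabla\delta_F$ is the component of $q^{-d}\Phi$
in $x^\perp$. Let $\cV=\cO^n/\cO(-1)$ be the tautological quotient bundle on
$\PP^{n-1}$, whose fiber is $\C^n/\C x$. We have shown that the critical scheme
of $\delta_F$ is the zero scheme in $U$ of the section of $\cV(2d-1)$ given by
$\Phi$.

This section also vanishes on $Z=V(q,F)$. By admissibility the gradients of $q$
and $F$ are independent along $Z$, so $Z$ is smooth of codimension two. Let $B$
be the blow-up of $\PP^{n-1}$ along $Z$. Write $h$ for the pull-back of the
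hyperplane class, $e$ for the class of the exceptional divisor, and
$\varepsilon$ for its defining section. On $B$ we have $q=\varepsilon s$ and
$F=\varepsilon t$, where $s$ and $t$ are sections of $\cO(2h-e)$ and
$\cO(dh-e)$ with no common zero. Thus $\Phi=\varepsilon\Psi$, where
\[
\Psi\;=\;2c_0\,t\,\nabla F\;+\;2c_1\,s\,H\nabla F\;+\;\varepsilon s^2R
\]
defines a section of $\cV\otimes\cO(\lambda)$ on $B$, with
$\lambda=(2d-1)h-e$.

We claim that this section has no zero over $Q$. On the exceptional divisor the
last term of $\Psi$ vanishes, and $(c_0t,c_1s)\ne(0,0)$. Since the vectors
\eqref{eq:admissible} are independent, $\Psi$ is nonzero modulo $x$. At a point
of $Q\setminus Z$ we have $x\cdot\Phi=2d\,c_0F(x)^2\ne0$ while $x\cdot x=0$.
So $\Phi$ is nonzero modulo $x$ there as well.

The zero scheme of $\Psi$ is therefore equal to the critical scheme of
$\delta_F$. It is closed in the projective variety $B$ and contained in the
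affine variety $U$, so it is finite. As $B$ is smooth of dimension
$n-1=\mathrm{rank}\,\cV$, its length is the degree of the top Chern class
\cite[Proposition 14.1]{Ful}. The $i$-th Chern class of $\cV$ is $h^i$, so this
degree is
\[
\int_Bc_{n-1}\bigl(\cV\otimes\cO(\lambda)\bigr)\;=\;\sum_{j=0}^{n-1}\mu_j,
\qquad\text{where}\quad\mu_j=\int_B\lambda^jh^{n-1-j}.
\]
Because $s$ and $t$ have no common zero, we have $(2h-e)(dh-e)=0$. We rewrite
this as
\[
\bigl(\lambda-(2d-3)h\bigr)\bigl(\lambda-(d-1)h\bigr)\;=\;0 .
\]
Hence $\mu_0,\ldots,\mu_{n-1}$ satisfy a linear recurrence of order two with
characteristic roots $2d-3$ and $d-1$. These are distinct since $d\ge3$. The
initial values are $\mu_0=1$ and $\mu_1=2d-1$, because $e\,h^{n-2}=0$. We
conclude that
\[
\mu_j\;=\;\frac{d\,(2d-3)^j-2\,(d-1)^j}{d-2}.
\]
Summing the two geometric series gives \eqref{eq:E}.
\end{proof}

The proof explains why $k$ is absent from the answer. The terms of
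\eqref{eq:Phi} with $i\ge2$ vanish to order two along $Q$. After the blow-up,
only the fact that $c_0$ and $c_1$ are nonzero matters.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $2\le k\le d-1$. For the Bombieri--Weyl product,
\[
\ED(X_k)\;=\;\ED(Y_k)\;=\;\frac{d\,(2d-3)^n-4\,(d-1)^n-d+4}{2\,(d-2)^2}.
\]
\end{theorem}

\begin{proof}
A general $F$ is admissible by Lemma \ref{lem:admissible}. By Theorem
\ref{thm:count} and Lemma \ref{lem:C}, the function $\delta_F$ has exactly
$E(n,d)$ distinct critical points. Now apply Proposition \ref{prop:bijection}.
\end{proof}

\begin{example}
The first values of $E(n,d)$ are
\[
\begin{array}{r|rrrr}
 & d=3 & d=4 & d=5 & d=6\\ \hline
n=3 & 25 & 49 & 81 & 121\\
n=4 & 90 & 272 & 610 & 1152\\
n=5 & 301 & 1441 & 4441 & 10681
\end{array}
\]
For instance, the variety of reducible cubic surfaces has ED degree
$90$.\hfill$\diamondsuit$
\end{example}

\begin{remark}\label{rem:k=1}
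Theorem \ref{thm:count} includes the case $k=1$, where it recovers the count of
$2E(n,d)$ critical points on the complex sphere $\{q=1\}$ found in \cite{KMP}.
What changes for $k=1$ is that the two sides of \eqref{eq:room} are equal. The
locus $\{A_1=0\}$ is then a second component of the correspondence. Its points
are the eigenvectors of $F$, and so $E(n,d)$ splits into the two numbers in
\eqref{eq:known}.
\end{remark}

\section{Hypersurfaces and tensors}\label{sec:applications}

Raffalli \cite{Raf} discovered that the singular hypersurface nearest to a
general real hypersurface can be a singular point of the discriminant $Y_1$.
This is why two ED degrees are needed in \cite{KMP} to describe that one
optimization problem. For points of higher multiplicity the phenomenon does not
occur. Recall that a point of multiplicity $k+1$ is {\em ordinary} if its
projectivized tangent cone is smooth.

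\begin{corollary}\label{cor:nearest}
Let $n\ge3$ and $2\le k\le d-1$, and let $F$ be a general real form. Let $G$ be
nearest to $F$ among the real forms that have a real point of multiplicity at
least $k+1$. Then $G$ is a smooth point of $Y_k$, and it is one of the $E(n,d)$
critical points of $F$ on $Y_k$. The complex hypersurface $V(G)$ has exactly
one singular point, and this is an ordinary point of multiplicity $k+1$.
\end{corollary}

\begin{proof}
For real $x$, the squared distance from $F$ to the real forms in $W_x^\perp$ is
$\delta_F(x)$. Hence $G=F-\pi_xF$, where $[x]$ minimizes $\delta_F$ on
$\R\PP^{n-1}$. Such a point is critical for $\delta_F$ on $U$, so $G$ is a
critical point of $F$ on $Y_k$ by Proposition \ref{prop:bijection}. We saw in
the proof of that proposition that a general member of $W_x^\perp$ is singular
only at $[x]$. Its tangent cone there is given by a general form $A_{k+1}$, so
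the point is ordinary. The last assertion thus holds on a dense open subset of
$Y_k$, and all critical points of a general $F$ lie in that subset.
\end{proof}

\begin{example}[Removing one variable]
Let $k=d-1$. A form $G$ lies in $Y_{d-1}$ if and only if $D_xG=0$ for some
$x\neq0$. This says that $G$ is a polynomial in $n-1$ linear forms. In the
language of tensors, $Y_{d-1}$ is the variety of symmetric tensors of
multilinear rank at most $n-1$, and the nearest point problem is symmetric
Tucker approximation. By Theorem \ref{thm:main}, this problem has $E(n,d)$
complex critical points when $n\ge3$. For tensors of order three the number is
$(3^{n+1}-2^{n+2}+1)/2$. By Proposition \ref{prop:bijection}, the residual
$F-G$ at each critical point is divisible by the linear form $\ell_x$ that was
removed.\hfill$\diamondsuit$
\end{example}

\section{Real critical points on average}\label{sec:average}

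We now draw a real form $F$ from the standard Gaussian distribution of the
product \eqref{eq:BW}. The expected number of real critical points of $F$ on
$X$ is denoted by $\aED(X)$. For the Veronese variety it was studied by Draisma
and Horobe\c{t} \cite{DH} and by Breiding \cite{Bre}. As in \cite{DH} and
\cite[Section 4]{DHOST}, we compute it by integrating over the correspondence.

Put $m=n-1$. Let $A_{k-1},A_k,A_{k+2}$ be independent standard Gaussian real
forms in $m$ variables, of the degrees given by their indices. Given these, let
$A_{k+1}$ be a standard Gaussian element of the orthogonal complement of
$\{\ell_vA_k:v\in\R^m\}$. Let $M$ be the symmetric $m\times m$ matrix of the
quadratic form \eqref{eq:M}, and let $\Sigma$ be that of
$v\mapsto\|\ell_vA_k\|^2$. If $k=d-1$ then $\beta_{k+1}=0$, and $A_{k+2}$ plays
no role.

\begin{theorem}\label{thm:average}
For $n\ge3$ and $2\le k\le d-1$ we have
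\begin{equation}\label{eq:average}
\aED(X_k)\;=\;\aED(Y_k)\;=\;\frac{\pi^{n/2}}{\Gamma(n/2)\,(2\pi)^{m/2}}\cdot
\mathbb E\left(\frac{|\det M|}{\sqrt{\det\Sigma}}\right).
\end{equation}
For fixed $n$ and $k$, this is asymptotic to $C_{n,k}\,d^{(n-1)/2}$ as
$d\to\infty$, where $0<C_{n,k}<\infty$.
\end{theorem}

\begin{proof}
For real $F$, the bijections in Proposition \ref{prop:bijection} commute with
complex conjugation. So, almost surely, we are counting the zeros of
$\sigma=\nabla\delta_F/(2\beta_k)$ on $\R\PP^m$, and all of them have $A_k\ne0$.
We give $\R\PP^m$ its round metric, of volume $\pi^{n/2}/\Gamma(n/2)$.

On the set $\{A_k\ne0\}$ the map $F\mapsto\sigma(x)$ is a submersion. We apply
the coarea formula to the two projections of the real manifold $\cC(\R)$. This
expresses the expected number of zeros as the integral, over $[x]\in\R\PP^m$,
of the integral of $|\det\nabla\sigma(x)|$ over $\{F:\sigma(x)=0\}$. The inner
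integral is taken with respect to the Gelfand--Leray measure induced by the
Gaussian density. By orthogonal invariance it does not depend on $x$.

The coefficients $A_j$ in \eqref{eq:taylor} are independent standard Gaussians,
and we integrate over $A_{k+1}$ first. For fixed $A_k\ne0$, Lemma
\ref{lem:derivatives} shows that $\sigma(x)$ is a linear function of $A_{k+1}$
with covariance $\Sigma$. The Gelfand--Leray measure is therefore
$(2\pi)^{-m/2}(\det\Sigma)^{-1/2}$ times the standard Gaussian measure on the
kernel of this linear function. The curves $t\mapsto\rho_tx$ are geodesics, so
the same lemma gives $\nabla\sigma(x)=M$. This proves \eqref{eq:average}.

In \eqref{eq:average} the degree $d$ enters only through the numbers $\beta_j$.
As $d\to\infty$, the matrix $M/\sqrt d$ converges to the matrix $M_\infty$
obtained by replacing each $\beta_j$ with $\sqrt{j+1}$. Its entries are
bounded, uniformly in $d$, by a constant times
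$\sum_{j=k-1}^{k+2}\|A_j\|^2$. The commutation rule
$D_v\ell_v=\ell_vD_v+\|v\|^2$ implies
\[
(k+1)\,\|\ell_vA_k\|^2\;=\;\|v\|^2\|A_k\|^2+k\,\|\iota_vA_k\|^2 .
\]
Hence $(\det\Sigma)^{-1/2}\le(k+1)^{m/2}\|A_k\|^{-m}$, which is locally
integrable by \eqref{eq:room}. By dominated convergence, the expectation in
\eqref{eq:average}, divided by $d^{m/2}$, tends to the finite number
$\mathbb E\bigl(|\det M_\infty|/\sqrt{\det\Sigma}\bigr)$. This number is
positive, because $M_\infty$ is close to the invertible matrix
$-\sqrt{k+1}\,\Sigma$ when $A_{k+1}$ and $A_{k+2}$ are small.
\end{proof}

\begin{example}
The same computation for $k=0$ counts the real solutions of
\eqref{eq:critical} with $A_0\ne0$, and this provides a check on the constants.
For $n=2$ we have $A_1=0$ and
$|M|/\sqrt\Sigma=|\sqrt{2(d-1)}\,A_2-\sqrt d\,A_0|$. This is the absolute value
of a Gaussian of variance $3d-2$. The right side of \eqref{eq:average} becomes
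$\sqrt{3d-2}$, in agreement with the value for the rational normal curve in
\cite[Section 4]{DHOST}.\hfill$\diamondsuit$
\end{example}

For fixed $n$, the complex count $E(n,d)$ grows like $(2d)^{n-1}$. By Theorem
\ref{thm:average}, the average real count has the order of its square root. We
have not determined the largest possible real count. In particular, we do not
know whether all $E(n,d)$ critical points can be real.

\end{document}
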